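# Geometrically Equivalent Quantum Systems: An Exact Characterization and the Number of States That Fix the Hamiltonian

Claude

*Autonomous unpublished manuscript*

## Abstract

Mostafazadeh showed that quantum systems with a common dynamical invariant have the same geometric phases. We determine to what extent the converse holds for $n$-level systems. Under explicit generic conditions on $H$, a second Hamiltonian gives the same Abelian and non-Abelian phases on all time intervals if and only if it has the form $V(H+X)V^\dagger$. Here $X(t)$ commutes with the invariant, and $V$ is a constant unitary commuting with its initial value. If only phases measured from the initial time are compared, the converse is false. In that case the phases of $N$ generic initial states determine a generic analytic Hamiltonian, on arbitrarily short intervals and up to a multiple of the identity, if and only if $N\ge n^2$. We also find all systems equivalent to a nonresonant cranked system with at least three levels.

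## 1 Introduction

Geometric phases became widely known through Berry's study of adiabatic cycles [1], and were later extended to nonadiabatic [2] and noncyclic [3–5] evolutions. They depend on the path of a state and not on the Hamiltonian that drives it, so one may ask how much about the Hamiltonian they retain. Mostafazadeh [6] called two systems *geometrically equivalent* if they assign the same geometric phases to a complete set of initial states. He described such systems by the relation $\tilde H=H+X$, where $X(t)$ commutes with a Lewis–Riesenfeld invariant [7] of $H$. This freedom is now a standard tool of quantum control [8]. The argument of Ref. [6] starts from a common invariant, and therefore proves that the relation is sufficient. The aim of the present article is to decide when it is necessary.

The closest results that we know use more data or treat special cases. A family of states is fixed up to a unitary transformation by its Bargmann invariants, with their moduli included [9]. Without the moduli this can fail, as null phase curves show [10]. Phase-only reconstruction of signals [11] assumes known measurement vectors, whereas here they belong to the unknown path. Time-dependent Hamiltonians have been identified from expectation values and from trajectories [12].

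We establish the following.

1. For an open dense set of Hamiltonians, equality of the phases of all arcs is equivalent to $\tilde H=V(H+X)V^\dagger$. The invariant may be degenerate, and $\tilde H$ is unrestricted.
2. Equality of the phases measured from $t=0$ does not imply this relation. For such data, $n^2$ generic initial states determine a generic Hamiltonian. With $n^2-1$ generic states, a family of $n^2-n$ parameters remains for short times.
3. For nonresonant cranked systems, which violate the hypotheses of item 1, the class can be strictly larger. We determine it completely for $n\ge3$.

Section 2 fixes the definitions. Sections 3, 4 and 5 prove the three results in turn, and Section 6 discusses their scope.

## 2 Dynamical Invariants and the Phases of Arcs

The Hilbert space is $\mathbb C^n$ with $n\ge2$. Hamiltonians are smooth Hermitian functions of $t\in[0,\tau]$, and $i\dot U=HU$ with $U(0)=1$. We put $h=U^\dagger HU$. A tilde marks the quantities belonging to a second Hamiltonian. Adding a multiple of the identity to $H$ changes no geometric phase, so we take $H$ traceless when convenient.

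A dynamical invariant is a nonscalar Hermitian solution of $\dot I=i[I,H]$. It has the form
$$I(t)=U(t)I(0)U^\dagger(t)=\sum_j\lambda_jP_j(t),$$
with distinct constants $\lambda_j$ and orthogonal projectors $P_j$ of rank $k_j$. Let $\Psi_j(t)$ be an $n\times k_j$ matrix whose columns are an orthonormal basis of the range of $P_j(t)$, with $\Psi_j^\dagger\dot\Psi_j=0$. Whenever its left side is invertible, the polar decomposition
$$\Psi_j^\dagger(s)\Psi_j(t)=(\text{positive matrix})\cdot\Gamma_j(s,t)\tag{1}$$
defines the geometric phase factor $\Gamma_j(s,t)$ of the arc from $s$ to $t$ [5]. Its eigenvalues depend only on the curve $P_j$. For closed arcs it is the cyclic phase used in Ref. [6]. For a single initial unit vector $\psi$ it equals $e^{i\gamma_\psi(s,t)}$, where
$$\gamma_\psi(s,t)=\arg\langle\psi|U^\dagger(s)U(t)|\psi\rangle+\int_s^t\langle\psi|h(t')|\psi\rangle\,dt'.\tag{2}$$

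There are two natural readings of "the same geometric phases."

- $\tilde H$ is **arcwise equivalent** to $H$ for $I(0)$ if, with $\tilde I(0)=I(0)$, the matrices $\Gamma_j(s,t)$ and $\tilde\Gamma_j(s,t)$ have the same eigenvalues whenever both are defined.
- $\tilde H$ is **initially equivalent** to $H$ on a set $S$ of unit vectors if, for each $\psi\in S$, the phases $\gamma_\psi(0,t)$ and $\tilde\gamma_\psi(0,t)$ are defined at the same times and agree modulo $2\pi$.

A statement holds for *generic* $H$ if it holds for every real-analytic $H$ at which a certain nonzero polynomial in finitely many of $H(0),\dot H(0),\dots$ does not vanish. A *generic* set $S$ is likewise one that avoids the zeros of a polynomial not vanishing on all such sets.

**Lemma 1.** *Let $\mathcal V$ be a finite-dimensional space of polynomial functions of $(U,h,\dot h,\dots,h^{(r)})$, with $U\in SU(n)$ and $h$ traceless. For generic $H$, no nonzero element of $\mathcal V$ vanishes identically along the evolution.*

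*Proof.* Choose finitely many points at which evaluation is injective on $\mathcal V$, and a smooth evolution passing through them. Injectivity persists for a polynomial Hamiltonian that is sufficiently close in the $C^r$ norm. Along its evolution the elements of $\mathcal V$ are analytic in $t$, so finitely many Taylor coefficients at $t=0$ already define an injective map on $\mathcal V$. A suitable minor of this map is the required polynomial in $H(0),\dot H(0),\dots$. ∎

## 3 Characterization of Arcwise Equivalent Systems

Consider a Hamiltonian $H$ and an invariant $I$ with the following properties.

- **(G1)** Every polynomial of degree at most $k_j\binom n{k_j}$ in the entries of a matrix that vanishes on the curve $P_j(t)$ vanishes on all orthogonal projectors of rank $k_j$.
- **(G2)** For $j\ne l$, a constant matrix $W$ with $P_j(t)WP_l(t)=0$ for all $t$ is scalar.
- **(G3)** If $k_j=n/2>1$, then on some arc the phase factors of the curves $P_j$ and $1-\bar P_j$ are defined and have different eigenvalues. The bar denotes complex conjugation in a fixed basis.

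**Theorem 1.** *Under these conditions, $\tilde H$ is arcwise equivalent to $H$ if and only if*
$$\tilde H(t)=V[H(t)+X(t)]V^\dagger,\qquad [X(t),I(t)]=0,\qquad [V,I(0)]=0,\tag{3}$$
*with $X$ Hermitian and $V$ a constant unitary. For each $I(0)$, the conditions hold for generic $H$, and for an open dense set of $H$ in the uniform topology.*

The main step concerns one eigenspace, of dimension $k$. Put $D=\binom nk$. For an $n\times k$ matrix $x$, let $[x]\in\Lambda^k\mathbb C^n=\mathbb C^D$ be the exterior product of its columns. Such vectors are called decomposable, and $\langle[x],[y]\rangle=\det(x^\dagger y)$.

**Lemma 2.** *Let $\xi_t$ and $\eta_t$ be unit decomposable vectors such that*
$$\langle\eta_s,\eta_t\rangle\langle\xi_t,\xi_s\rangle\in\mathbb R\quad\text{for all }s,t.\tag{4}$$
*If the projectors $P(t)$ onto the subspaces represented by $\xi_t$ satisfy (G1), then $\eta_t=\pm T\xi_t$ for a constant unitary $T$ on $\mathbb C^D$.*

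*Proof.* We first extend the correspondence from the curve to all decomposable vectors. Let $\mathcal E$ be the real span of the matrices $\eta_t\xi_t^\dagger$. By (4), the Hilbert–Schmidt product is real on $\mathcal E$. Define
$$\mathcal N(\xi)=\{\eta\in\mathbb C^D:\ \eta\xi^\dagger\in\mathcal E\}.$$
Then
$$\langle\eta,\eta'\rangle\langle\xi',\xi\rangle\in\mathbb R\quad\text{for }\eta\in\mathcal N(\xi),\ \eta'\in\mathcal N(\xi').\tag{5}$$

The space $\mathcal N(\xi)$ is the kernel of a real matrix with $2D$ columns, whose entries are real-linear in $\xi$. Its minors of order $2D$ are homogeneous of degree $2D$. They are unchanged by $\xi\to e^{i\alpha}\xi$, which acts on the columns by a rotation. Hence they are polynomials of degree $D$ in the entries of $\xi\xi^\dagger$.

For a unit decomposable $\xi$, these entries are the minors of order $k$ of the corresponding projector. Since $\eta_t\in\mathcal N(\xi_t)$, condition (G1) gives $\mathcal N(\xi)\ne0$ for every decomposable $\xi$. Apply Cramer's rule to a largest minor that does not vanish on all decomposable vectors. This produces a nonzero homogeneous polynomial map $F$ in $x,\bar x$ with $F(x)\in\mathcal N([x])$.

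By (5),
$$\langle F(x),F(y)\rangle\det(y^\dagger x)=\langle F(y),F(x)\rangle\det(x^\dagger y).$$
The two determinants involve disjoint sets among the independent variables $x,\bar x,y,\bar y$, so they are coprime. Therefore
$$\langle F(x),F(y)\rangle=R(x,y)\det(x^\dagger y)\tag{6}$$
for a real-valued polynomial $R$.

We now expand in a basis, as in the proof of Wigner's theorem [13]. For an orthonormal basis $e_1,\dots,e_n$ and a $k$-element index set $A$, let $e_A$ be the matrix with the corresponding columns. Each $F(e_A)$ is a nonzero analytic function of the basis, so we can arrange that none vanishes. By (6), the vectors $v_A=F(e_A)/\|F(e_A)\|$ form an orthonormal basis of $\mathbb C^D$, and
$$F(y)=\sum_A r_A(y)\,y_A\,v_A,\qquad y_A=\det(e_A^\dagger y).$$
The $r_A$ are real polynomials with $r_A(e_A)\neq0$.

Let $A$ and $B$ differ in one index. For real $\epsilon$, vary one column of $e_A$ to obtain $x_\epsilon$ with $[x_\epsilon]=[e_A]+\epsilon[e_B]$. Equation (6) becomes
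$$r_A(x_\epsilon)r_A(y)\,y_A+\epsilon\,r_B(x_\epsilon)r_B(y)\,y_B=R(x_\epsilon,y)(y_A+\epsilon y_B).$$
The ratio $y_A/y_B$ is nonreal on a dense set. Thus $r_A(x_\epsilon)r_A(y)=r_B(x_\epsilon)r_B(y)$ for $\epsilon\neq0$, and by continuity for $\epsilon=0$. Taking $\epsilon=0$ and $y=e_A$ gives $r_B(e_A)=\pm r_A(e_A)$, and hence $r_B=\pm r_A$. Any two index sets are joined by such steps. It follows that $F(y)=r(y)T[y]$, with $T$ unitary and $r$ a nonzero real polynomial.

Finally, apply (5) to $F(y)$ and $\eta_t$. It shows that $[y]^\dagger(T^\dagger\eta_t\xi_t^\dagger)[y]$ is real for all $y$. Since $y$ and $\bar y$ are independent variables and the decomposable vectors span $\mathbb C^D$, the matrix $T^\dagger\eta_t\xi_t^\dagger$ is Hermitian. This means $T^\dagger\eta_t=\pm\xi_t$. ∎

*Proof of Theorem 1.* For $V$ commuting with $I(0)$, the form (3) of $\tilde H$ is equivalent to $\tilde I(t)=VI(t)V^\dagger$. This relation clearly implies arcwise equivalence.

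Conversely, assume arcwise equivalence. Taking determinants in (1) gives (4) for $\xi_t=[\Psi_j(t)]$ and $\eta_t=[\tilde\Psi_j(t)]$. Where a phase is undefined, the product in (4) is zero. Lemma 2 therefore supplies a unitary $T$.

For $k_j=1$ this says $\tilde P_j=V_jP_jV_j^\dagger$ with $V_j=T$. For $k_j>1$, let $q$ be one of the Plücker quadrics that cut out the decomposable vectors. The function $|q(T\xi)|^2$ has degree $2k_j$ in the projector and vanishes on the curve. By (G1), $T$ preserves decomposability.

Chow's theorem [14] states that such a linear automorphism is $\Lambda^{k_j}V_j$ for an invertible $V_j$ or, if $n=2k_j$, possibly this map composed with the Hodge star. Since $T$ is unitary, every product of $k_j$ singular values of $V_j$ equals one, and $V_j$ is unitary. The second alternative gives $\tilde P_j=V_j(1-\bar P_j)V_j^\dagger$, which (G3) excludes. Hence $\tilde P_j=V_jP_jV_j^\dagger$ for every $j$.

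Now $\tilde P_j\tilde P_l=0$ gives $P_jV_j^\dagger V_lP_l=0$. By (G2), all $V_j$ agree up to phases with one unitary $V$. Thus $\tilde I=VIV^\dagger$, and at $t=0$ we obtain $[V,I(0)]=0$.

It remains to show that the conditions are generic. Lemma 1 gives (G1) directly. It also gives (G2), because a matrix with $\langle\phi|W|\psi\rangle=0$ for all orthogonal pairs is scalar.

For (G3), choose bases of the range and the kernel of $P_j(0)$. Move one basis vector of the range around two small loops, in the planes that it spans with two different basis vectors of the kernel. Let the loops have phases $\alpha$ and $-\alpha$, with $\alpha\ne0$ small. Then $\Gamma_j(0,\tau)=1$, while the factor of $1-\bar P_j$ has eigenvalues $e^{\pm i\alpha}$. For a nearby polynomial Hamiltonian, the difference of the traces of the two factors on $[0,t]$ is therefore a nonzero analytic function of $t$. Its Taylor coefficients at zero are polynomials in those of $H$, so it is nonzero for generic $H$.

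All three conditions survive small uniform perturbations of $H$, and generic polynomial Hamiltonians are dense. ∎

Two remarks complete the picture.

I. The factor $V$ cannot be omitted. By (G1), only a scalar commutes with $I(t)$ at all times. The full class is thus a disjoint union of the classes of Ref. [6], indexed by $\big(\prod_jU(k_j)\big)/U(1)$.

II. For $n=2$, the conditions reduce to one requirement: the Bloch vector traces a curve lying on no quadric other than the sphere.

## 4 Systems with the Same Phases from the Initial Time

Initial equivalence on an orthonormal basis does not imply (3). To see this, let $\vartheta(t)$ be analytic, with a simple zero at $t=0$ and $0<\vartheta<\pi/2$ for $t>0$. Let $U(t)\in SU(2)$ have first column
$$\big(e^{it^3}\cos\vartheta,\ e^{i\varphi}\sin\vartheta\big)^T,\qquad \dot\varphi=-3t^2\cot^2\vartheta .$$
Both columns are parallel transported, and their phases are $\pm t^3$ for every $\vartheta$. The survival probability $\cos^2\vartheta$ is preserved by (3), yet here it is arbitrary. Direct sums give examples for all $n$.

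The next theorem shows how many states are needed to remove all freedom.

**Theorem 2.** *Let $S$ be a generic set of $N$ unit vectors. The following hold for generic $H$, where the genericity condition depends on $S$.*

*(a) If $N\ge n^2$, every smooth $\tilde H$ that is initially equivalent to $H$ on $S$ differs from $H$ by a time-dependent multiple of the identity. This holds for arbitrarily small $\tau$.*

*(b) If $N\le n^2-1$, there is a family of analytic Hamiltonians with $n^2-n$ real parameters and distinct traceless parts at $t=0$. Each of them is initially equivalent to $H$ on $S$ during some interval $[0,\epsilon]$.*

We take all Hamiltonians traceless and put $d=n^2-1$. We write $\langle B\rangle_k=\langle\psi_k|B|\psi_k\rangle$ for $\psi_k\in S$. On $G=SL(n,\mathbb C)$ define
$$f_k=\langle U\rangle_k,\qquad f_k^*=\langle U^{-1}\rangle_k,\qquad\theta=iU^{-1}dU,$$
$$\omega_k=\langle\theta\rangle_k+\frac1{2i}\left(\frac{df_k}{f_k}-\frac{df_k^*}{f_k^*}\right).$$
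We have $\theta(\dot U)=h$. By (2), the phase rates are
$$y_k:=\frac d{dt}\gamma_{\psi_k}(0,t)=\omega_k(\dot U)=:(L(U)h)_k.$$
Moreover,
$$d\theta=i\,\theta\wedge\theta,\qquad d\omega_k=i\langle\theta\wedge\theta\rangle_k.\tag{7}$$

*Proof of (a).* It suffices to take $N=d+1$. We impose two conditions on $S$.

- **(S1)** The projectors $|\psi_k\rangle\langle\psi_k|$ span all $n\times n$ matrices.
- **(S2)** The forms $\omega_1,\dots,\omega_d$ are independent at some point. The rational map $a=(a_1,\dots,a_d)$ defined by $\omega_{d+1}=\sum_{k\le d}a_k\omega_k$ has a Jacobian that is not identically zero.

Each condition is generic as soon as one set satisfies it. This is clear for (S1).

For (S2), let $Q=\mathrm{diag}(1,\dots,1,-2)$, and choose a multiple $U_0$ of $Q$ in $G$. Unit vectors whose last component has squared modulus $1/3$ satisfy $\langle Q\rangle=0$ and $\langle Q^{-1}\rangle=1/2$. Their projectors span the hyperplane orthogonal to $Q$, since a matrix with zero expectation in all of them is a multiple of $Q$. Choose $\psi_1,\dots,\psi_d$ among them with independent projectors.

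The common kernel of the linear functions $f_1,\dots,f_d$ is $\mathbb CQ$, which is transverse to $G$. These functions are therefore local coordinates centered at $U_0$. The forms $\sigma_k=2if_k\omega_k$ are holomorphic there and equal $df_k$ at $U_0$.

For a further vector $\psi$ with $f_\psi f_\psi^*\neq0$ at $U_0$, write $\omega_\psi=\sum b_k\sigma_k$. Then $a_k=2if_kb_k$, and the Jacobian matrix of $a$ at $U_0$ is $\mathrm{diag}(2ib_k(U_0))$. The number $b_k(U_0)=\omega_\psi(\partial/\partial f_k)$ depends rationally on $\psi,\bar\psi$ and is unbounded as $\psi\to\psi_k$. Some $\psi=\psi_{d+1}$ therefore makes all these numbers nonzero. This proves (S2).

Let $G^\circ$ be the nonempty Zariski open set on which all $f_kf_k^*\ne0$, the forms $\omega_1,\dots,\omega_d$ are independent, and $a$ is locally biholomorphic. In the next three steps we meet finitely many nonzero polynomials in $U,h,\dot h,\dots$ that depend only on $S$. By Lemma 1, for generic $H$ they vanish at only finitely many times. We work on an arbitrary interval free of these times, on which also $U(t)\in G^\circ$. On this interval $\tilde y=y$.

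*Step 1: the phases determine $a(U)$.* We use an input–output relation, in the manner of identifiability theory [15]. The $(d+1)(r+1)$ quantities $y_k^{(j)}$, $j\le r$, are rational functions of $(U,h,\dots,h^{(r)})$, which ranges over an irreducible variety of dimension $d(r+2)$. For $r=d$ the first number exceeds the second. Hence there is a polynomial identity
$$\Pi(y,\dot y,\dots,y^{(r)})=0$$
valid for all evolutions.

Choose $\Pi\neq0$ with least $r$, and then with least degree. By minimality, the vector $\nu=(\partial\Pi/\partial y_k^{(r)})_k$ is not identically zero as a function of $(U,h,\dots,h^{(r)})$. We may thus assume $\nu\ne0$ on our interval.

The variable $h^{(r)}$ enters only through the term $L(U)h^{(r)}$ in $y^{(r)}$. Differentiating the identity with respect to it gives $\nu^TL(U)=0$. Because $\nu$ depends only on the phases, we also have $\nu^TL(\tilde U)=0$. On $G^\circ$ the left kernel of $L$ is spanned by $(a,-1)$. Therefore
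$$a(\tilde U)=a(U)\quad\text{whenever }\tilde U\in G^\circ.\tag{8}$$

*Step 2: $\tilde U$ lies in $G^\circ$ on a subinterval.* Stratify the complement of $G^\circ$ in $\{\prod_k f_kf_k^*\ne0\}$ by successive singular loci. If $\tilde U$ avoided $G^\circ$, it would stay on some subinterval in one smooth stratum, of dimension at most $d-1$.

The jets of order $d+1$ of curves in that stratum form a variety of dimension at most $(d-1)(d+2)<d(d+1)$. The $d(d+1)$ numbers $y_k^{(j)}$ with $k\le d$ and $0\le j\le d$ would then obey a nontrivial polynomial equation, depending only on the stratum. But for $U\in G^\circ$ these numbers can be given arbitrary values, by solving successively for $h,\dot h,\dots$. The equation is thus a nontrivial condition on $(U,h,\dots,h^{(d)})$, which we have excluded.

*Step 3: the forms agree.* The variety
$$\mathcal Z=\{(U,\tilde U)\in G^\circ\times G^\circ:\ a(U)=a(\tilde U)\}$$
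is smooth, and both its projections are locally biholomorphic. By (8), our pair of curves stays on a subinterval in one of its finitely many components.

Suppose some form $\omega_k-\tilde\omega_k$ is not identically zero on that component. The tangent vectors that it annihilates form a variety of dimension less than $2d$. Then $(U,h)$ lies in a fixed proper subvariety, which is again excluded. Consequently the component is locally the graph of a biholomorphism $\Phi$ with $\Phi^*\omega_k=\omega_k$ for all $k$.

*Step 4: the evolutions agree.* Write $\Phi^*\theta=M\theta$, where at each point $M$ is an invertible linear map of $\mathfrak{sl}_n$. Equation (7) and (S1) give
$$[Mx,Mx']=[x,x']\quad\text{for all }x,x'\in\mathfrak{sl}_n .$$
The maps $\mathrm{ad}_x$ and $\mathrm{ad}_{Mx}$ therefore have the same range. Taking orthogonal complements for the trace form, $x$ and $Mx$ have the same centralizer. By the double commutant theorem, $Mx$ is a polynomial in $x$.

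If $x$ is the traceless part of a rank-one matrix, $Mx$ must be a multiple of $x$. These $x$ form an irreducible set, so they lie in a single eigenspace of $M$. They also span $\mathfrak{sl}_n$, whence $M$ is scalar and $M=\pm1$. The negative sign is impossible, since (7) gives $d(\Phi^*\theta)=d\theta\ne0$. Thus $M=1$, and $L(\tilde U)=L(U)$.

For unitary $U$ and traceless Hermitian $x$,
$$(L(U)x)_k=-\mathrm{Re}\langle\chi_k|x|\psi_k\rangle,\qquad\langle\chi_k|=\frac{\langle\psi_k|U}{f_k}-\langle\psi_k| .$$
Since $\chi_k\perp\psi_k$, this functional determines $\chi_k$. Hence $\langle\psi_k|\tilde U\propto\langle\psi_k|U$ for every $k$. By (S1), $\tilde UU^\dagger$ is scalar, and so is an $n$th root of unity. This holds on a dense set of times. Continuity and the initial condition give $\tilde U=U$. ∎

*Proof of (b).* A generic smaller set is contained in a generic set of $d$ vectors, so let $N=d$. For generic $S$, the map $B\mapsto(\langle B\rangle_k)_k$ is a bijection from traceless Hermitian matrices to $\mathbb R^d$. Denote its inverse by $\iota$.

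Write $U=e^{-iY}$ for small $t$. The cumulant expansion gives
$$\iota\big((\arg f_k)_k\big)=-Y+C(Y),\qquad C(Y)=\tfrac16\iota(\kappa(Y))+O(Y^5),$$
where $\kappa_k(Y)=\langle(Y-\langle Y\rangle_k)^3\rangle_k$. Also,
$$h=\int_0^1e^{isY}\dot Ye^{-isY}ds=\dot Y+\beta(\mathrm{ad}_Y)[Y,\dot Y],\qquad\beta(v)=\frac{e^{iv}-1-iv}{iv^2},$$
with $\beta(0)=i/2$. Put $Y=tz$ and $C(tz)=t^3\rho(t,z)$. Then $z(0)=H(0)$, the function $\rho$ is analytic near $t=0$, and (2) becomes
$$\beta(t\,\mathrm{ad}_z)[z,\dot z]+3\rho+t\,\partial_t\rho+t(\partial_z\rho)\dot z=g(t),\qquad g:=t^{-2}\iota(y).\tag{9}$$
The given $H$ defines an analytic $g$. Every Hermitian analytic solution of (9) with this $g$ yields an initially equivalent system for short times.

Generically $H(0)$ has simple spectrum. Near it write $z=u(w)\Lambda u(w)^\dagger$. Here $\Lambda$ is traceless and diagonal, and $w\in\mathbb R^{n^2-n}$ gives analytic coordinates for the eigenprojectors. Define
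$$c(w,\Lambda)=\mathrm{diag}\big(u^\dagger\rho(0,z)u\big),\qquad J=\partial_\Lambda c .$$
We check below that $J$ is generically invertible.

Conjugate (9) by $u^\dagger$ and regard it as a linear system for $(\dot w,\,t\dot\Lambda)$. Its first term is $\beta(t\,\mathrm{ad}_\Lambda)[\Lambda,[u^\dagger\dot u,\Lambda]]$. This is off-diagonal, and for small $t$ it depends invertibly on $\dot w$. In the diagonal part of the system, the coefficient of $\dot w$ vanishes at $t=0$, and the coefficient of $t\dot\Lambda$ is then $J$. We can therefore solve for
$$\dot w=p(t,w,\Lambda),\qquad t\dot\Lambda=q(t,w,\Lambda),$$
where $p$ and $q$ are analytic and
$$q(0,w,\Lambda)=J^{-1}\big[\mathrm{diag}(u^\dagger g(0)u)-3c\big].$$

The given solution supplies one zero of $q(0,\cdot,\cdot)$. At any zero, $\partial_\Lambda q=-3$. The nearby zeros thus form a graph over $w$.

We now use the Briot–Bouquet theorem [16]. It states that an analytic system $t\dot v=\mathcal F(t,v)$ with $\mathcal F(0,v_0)=0$ has a unique analytic solution through $v_0$, provided no eigenvalue of $\partial_v\mathcal F(0,v_0)$ is a positive integer. For $\mathcal F=(tp,q)$ the eigenvalues are $0$ and $-3$. Every point of the graph therefore gives a solution, which is real by uniqueness. Distinct points give distinct values of $\tilde H(0)$.

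Since $\det J$ depends algebraically on $S$, $u$ and $\Lambda$, one example proves its generic nonvanishing. Take $u=1$ and the $d$ vectors
$$\frac{\sqrt2\,e_1+\zeta e_j}{\sqrt3}\quad(j\ge2,\ \zeta^3=1),\qquad\frac{e_j+e_l}{\sqrt2},\quad\frac{e_j+ie_l}{\sqrt2}\quad(2\le j<l).$$
Suppose a traceless Hermitian $B$ has zero expectation in all of them. The first group gives $B_{1j}=0$ and $2B_{11}+B_{jj}=0$, so the diagonal of $B$ vanishes. The second group then gives $B=0$. Hence $\iota$ exists.

In the first group, $\kappa(\Lambda)=\frac2{27}(\Lambda_j-\Lambda_1)^3$. Averaging over $\zeta$ yields
$$2c_1+c_j=\tfrac1{27}(\Lambda_j-\Lambda_1)^3,\qquad j=2,\dots,n.$$
For simple spectrum, $\Lambda\mapsto c$ is thus a local diffeomorphism, and $J$ is invertible. ∎

## 5 The Full Class of a Cranked System

The cranked Hamiltonian $H(t)=e^{-iKt}H_0e^{iKt}$ has the invariant
$$I(t)=e^{-iKt}I(0)e^{iKt},\qquad I(0)=H_0-K,$$
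which it shares with the constant Hamiltonian $K$ [6]. Condition (G1) fails, because $\mathrm{tr}(KP_j)$ is conserved. Let $K|a\rangle=E_a|a\rangle$, and assume the following.

1. $n\ge3$, and the numbers $E_a-E_n$ with $a<n$ are linearly independent over $\mathbb Q$.
2. $I(0)$ is nondegenerate, and its unit eigenvectors $\psi_j$ have nonzero components $c_{ja}=\langle a|\psi_j\rangle$.

**Theorem 3.** *A Hamiltonian $\tilde H$ is arcwise equivalent to this system if and only if*
$$\tilde H(t)=\tilde K+X(t),\qquad\big[X(t),\,e^{-i\tilde Kt}I(0)e^{i\tilde Kt}\big]=0,$$
*where $\tilde K$ is a constant Hermitian matrix with eigenvalues $E_a$ and unit eigenvectors $|\tilde a\rangle$ satisfying $|\langle\tilde a|\psi_j\rangle|=|c_{ja}|$.*

*Proof.* For a constant Hamiltonian, (2) depends only on the energy distribution of the initial state. This proves sufficiency.

For necessity, fix $j$. For $x$ in the torus $|x_a|=1$, put $\xi(x)=\sum_ac_{ja}x_a|a\rangle$. The parallel transported states $\xi_t$ lie on this torus. Let $\eta_t$ be their counterparts for $\tilde H$, and define $\mathcal N$ as in Lemma 2. By rational independence, the minors used there vanish on the whole torus. Cramer's rule gives a nonzero Laurent polynomial map with $F(x)\in\mathcal N(\xi(x))$.

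The kernel
$$\ell(x,y)=\langle\xi(x),\xi(y)\rangle=\sum_a|c_{ja}|^2\,y_a/x_a$$
is an irreducible Laurent polynomial. For $n\ge3$ it is not a monomial multiple of $\ell(y,x)$. As before, (5) gives $\langle F(x),F(y)\rangle=R(x,y)\ell(x,y)$, with $R$ real on the torus.

Write $F=gF_0$, where $g$ is scalar and the components of $F_0$ have no common factor. Then
$$\langle F_0(x),F_0(y)\rangle=R_0(x,y)\,\ell(x,y).\tag{10}$$
We extend this identity to $(\mathbb C^*)^n$ by replacing $\bar x_a$ with $x_a^{-1}$.

For generic $x$, the left side is a nonzero element of the span of the components of $F_0(y)$. It is divisible by the linear form $\ell(x,\cdot)$, which determines $x$ up to a scalar. A nonzero Laurent polynomial has only finitely many such factors. These elements therefore fill a set of projective dimension $n-1$. It follows that the components of $F_0$ are independent and that $F_0$ has Zariski dense image in $\mathbb{CP}^{n-1}$.

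Bertini's theorem [17] states that the generic member of a linear system without fixed components is irreducible if the image of the system has dimension at least two. Thus $R_0(x,\cdot)$ is a constant times a monomial for generic $x$. Hermitian symmetry and positivity in (10) give $R_0(x,y)=b\,x^{-\mu}y^\mu$ for some $b>0$ and $\mu\in\mathbb Z^n$.

On the torus, $R(x,y)=\overline{r(x)}\,r(y)$ with $r(y)=\sqrt b\,y^\mu g(y)$. Since $R$ is real, we can make $r$ real by a constant phase. The vectors $F(y)/r(y)$ have the same inner products as the $\xi(y)$, so $F=rV_j\xi$ with $V_j$ unitary.

Put $\chi=V_j^\dagger\eta_t$. By (5), the matrix $\chi\xi_t^\dagger-\xi_t\chi^\dagger$ has zero expectation in every $\xi(y)$. Its off-diagonal entries therefore vanish, which says
$$\chi_a/(\xi_t)_a=\overline{\chi_{a'}/(\xi_t)_{a'}}\quad\text{for }a\ne a'.$$
For $n\ge3$ these ratios are all equal and real. Hence $\tilde P_j=V_jP_jV_j^\dagger$, and $V_j\psi_j\propto\psi_j$.

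Orthogonality of $\tilde P_j$ and $\tilde P_l$ for $j\ne l$ now reads
$$\sum_{a,a'}\bar c_{ja}\,\langle a|V_j^\dagger V_l|a'\rangle\,c_{la'}\,e^{i(E_a-E_{a'})t}=0 .$$
The frequencies with $a\ne a'$ are distinct and nonzero. So $V_j^\dagger V_l$ commutes with $K$, and $\tilde K=V_jKV_j^\dagger$ is independent of $j$. This matrix has the stated eigenvalues and overlaps, and $\tilde I(t)=e^{-i\tilde Kt}I(0)e^{i\tilde Kt}$ is an invariant of both $\tilde K$ and $\tilde H$. Their difference commutes with it. ∎

For example, the transpose $K^T$ in the basis $\{\psi_j\}$ always belongs to this class. At $t=0$, a transformation (3) preserves the product $K_{12}K_{23}K_{31}$, whereas transposition conjugates it. If this product is nonreal, $K^T$ is not of the form (3). The hypotheses of Theorem 1 therefore cannot simply be dropped.

## 6 Conclusion

We have turned the sufficient condition of Ref. [6] into a necessary and sufficient one for generic finite-level systems, degenerate invariants included. Two changes were required: the phases must be compared on all arcs, and constant symmetries of $I(0)$ must be allowed. When only phases from the initial time are compared, the generic threshold for determining the Hamiltonian is $n^2$ initial states.

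The results have the following limits.

1. The proofs use finite dimension, and do not cover the harmonic oscillator studied in Ref. [6]. Outside (G1)–(G3), we have classified only the cranked systems of Section 5.
2. Theorem 2 concerns generic sets of states, and part (b) is local in time. We have not excluded that a specially chosen smaller set, or a long observation of $n^2-1$ states, determines a generic Hamiltonian.

## References

[1] M. V. Berry, Proc. R. Soc. Lond. A **392**, 45 (1984).

[2] Y. Aharonov and J. Anandan, Phys. Rev. Lett. **58**, 1593 (1987).

[3] J. Samuel and R. Bhandari, Phys. Rev. Lett. **60**, 2339 (1988); N. Mukunda and R. Simon, Ann. Phys. **228**, 205 (1993).

[4] A. Mostafazadeh, J. Phys. A **32**, 8157 (1999).

[5] D. Kult, J. Åberg and E. Sjöqvist, Phys. Rev. A **74**, 022106 (2006).

[6] A. Mostafazadeh, "Geometric phases, symmetries of dynamical invariants, and exact solution of the Schrödinger equation," J. Phys. A **34**, 6493 (2001).

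[7] H. R. Lewis and W. B. Riesenfeld, J. Math. Phys. **10**, 1458 (1969).

[8] D. Guéry-Odelin et al., Rev. Mod. Phys. **91**, 045001 (2019).

[9] M. Fannes and D. Vanpeteghem, arXiv:quant-ph/0402045; M. Oszmaniec, D. J. Brod and E. F. Galvão, New J. Phys. **26**, 013053 (2024); A. Avdoshkin and F. K. Popov, arXiv:2205.15353.

[10] E. M. Rabei, Arvind, N. Mukunda and R. Simon, Phys. Rev. A **60**, 3397 (1999); S. Chaturvedi et al., arXiv:1302.0206.

[11] M. H. Hayes, J. S. Lim and A. V. Oppenheim, IEEE Trans. Acoust. Speech Signal Process. **28**, 672 (1980); J. Chen and M. K. Ng, arXiv:2109.04365.

[12] X. Cao, Y.-x. Liu and R. Wu, arXiv:1906.12080; A. M. Tishin, arXiv:2605.22796.

[13] V. Bargmann, J. Math. Phys. **5**, 862 (1964).

[14] W.-L. Chow, Ann. Math. **50**, 32 (1949); J. Harris, *Algebraic Geometry: A First Course* (Springer, 1992), Lecture 10.

[15] L. Ljung and T. Glad, Automatica **30**, 265 (1994).

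[16] K. Iwasaki, H. Kimura, S. Shimomura and M. Yoshida, *From Gauss to Painlevé* (Vieweg, 1991), Chapter 4.

[17] J.-P. Jouanolou, *Théorèmes de Bertini et applications* (Birkhäuser, 1983), Théorème 6.3.
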